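\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\eps{\varepsilon}
\newcommand\calA{\mathcal{A}}
\newcommand\calD{\mathcal{D}}
\newcommand\calK{\mathcal{K}}
\newcommand\sfm{\mathsf{m}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\diag{\operatorname{diag}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Ran{\operatorname{Ran}}

\begin{document}
\title{The exact obstruction to hypoelliptic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
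Let $B$ be a formally self-adjoint hypoelliptic differential operator on a
compact manifold $W$, equal to $\gamma\partial_t+A$ near the boundary. We
show that $A$, which need not be elliptic, has a $K$-homology class and that
this class vanishes in $K_0(W)$. For elliptic $A$ we prove the converse: the
class is the only stable obstruction to the existence of $B$. The main step
is to attach a $K$-homology class to every formally self-adjoint hypoelliptic
operator, without assuming any a priori estimate.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The vanishing of the index on a boundary was a step in the first proof of the
index theorem \cite{Pal}. Braverman \cite{Br} obtained it for an elliptic
operator $A$, assuming that $\gamma\partial_t+A$ extends over the bounding
manifold $W$ as a self-adjoint hypoelliptic operator. More is known for
\emph{elliptic} extensions. Booss-Bavnbek, Lesch and Zhu \cite{BLZ} removed
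the product structure for first order operators, and Krainer \cite{Kr} treated
operators of any order. Carvalho \cite{Ca} and Moroianu \cite{Mo} expressed
the hypothesis in terms of the symbol class. The stronger conclusion that the
class of the boundary operator vanishes in the $K$-homology of $W$ comes from
the relative cycles of Baum, Douglas and Taylor \cite{BDT}. It has been
extended to bordisms of unbounded Kasparov cycles \cite{Hi,DGM}, and Fries
\cite{Fr} constructed relative cycles for higher order operators that are
elliptic in calculi such as the Heisenberg calculus. These results on
$K$-homology require locally compact resolvents and bounds on commutators. In
this paper we reach the stronger conclusion from hypoellipticity alone, and we
prove a converse.

\subsection{The setting}\label{SS:setting}
Let $W$ be a compact Riemannian manifold with boundary $M$. Write
$X=W\setminus M$, and let $\iota:M\to W$ be the inclusion. All metrics are
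products on a collar $U=M\times(-\eps,0]$ with normal coordinate $t$. A
differential operator $B$ on a Hermitian bundle $F$ is \emph{hypoelliptic} if
a distribution $u$ is smooth on every open subset of $X$ on which $Bu$ is
smooth. We write $K_j(Y)=KK_j(C_0(Y),\CC)$, so that there is an exact sequence
\begin{equation}\label{E:exact}
 K_1(X)\ \overset{\partial}{\longrightarrow}\ K_0(M)\
 \overset{\iota_*}{\longrightarrow}\ K_0(W).
\end{equation}

Fix a graded Hermitian bundle $E=E^+\oplus E^-$ over $M$ and put
$\gamma=\pm i$ on $E^\pm$. Let $A$ be an odd formally self-adjoint
differential operator on $E$, with components $A^\pm$. We do not assume that
$A$ is elliptic. We say that $A$ \emph{bounds over $W$} if there is a formally
self-adjoint hypoelliptic differential operator $B$ on $W$ such that
\begin{equation}\label{E:form}
 B\ =\ (\gamma\partial_t+A)\oplus\eta\qquad\text{near }M,
\end{equation}
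where $\eta$ is a self-adjoint involution of an auxiliary Hermitian bundle
over $M$. This bundle may be zero.

\begin{Thm}\label{T:main}
\textup{(a)} Suppose that $A$ bounds over $W$. Then $A$ is essentially
self-adjoint, it has compact resolvent, and $A(1+A^2)^{-1/2}$ defines a class
$[A]\in K_0(M)$. This class satisfies
\[
 \iota_*[A]\ =\ 0\quad\text{in }K_0(W).
\]
\textup{(b)} An elliptic operator $A$ of positive order bounds over $W$ if and
only if $\iota_*[A]=0$.
\end{Thm}

Mapping $W$ to a point gives $\ind A=\dim\Ker A^+-\dim\Ker A^-=0$. This is the
theorem of \cite{Br}, now without the ellipticity of $A$. For elliptic $A$ it
also follows that the index of $A$ twisted by any vector bundle on $W$ is zero.
For instance, the Dirac operator on one end of $S^2\times[0,1]$, with $E=0$ on
the other end, has index zero but does not bound.

Part (a) is a case of the next theorem, which needs no product form and puts
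no restriction on the order of $B$ in $t$.

\begin{Thm}\label{T:class}
Every formally self-adjoint hypoelliptic differential operator $B$ on $X$ has
a canonical class $[B]\in K_1(X)$ with the following properties.
\begin{enumerate}
\item[(i)] The class is additive under direct sums and vanishes for invertible
bundle maps.
\item[(ii)] The class $\partial[B]\in K_0(M)$ depends only on the germ of $B$
at $M$, and $\iota_*\partial[B]=0$.
\item[(iii)] If $B$ has the form \eqref{E:form}, then $\partial[B]=\pm[A]$,
where the sign depends only on conventions.
\item[(iv)] If $B$ is elliptic of positive order on a collar, then $[B]$
restricts there to the usual class of an elliptic operator. If $M$ is empty
and $B$ is elliptic of positive order, then $[B]$ is the usual class.
\end{enumerate}
\end{Thm}

\begin{Rem}
Hypoelliptic operators may lose derivatives \cite{Ko}, and hypoellipticity is
not stable under lower order perturbations. So one cannot simply twist $B$ by
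a vector bundle. Nor is the bounded transform of $B$ a Fredholm module in
general. For example,
$\left(\begin{smallmatrix}0&1\\1&\Delta\end{smallmatrix}\right)$ has a
differential inverse and is therefore hypoelliptic, but on a closed manifold
its eigenvalues accumulate at $0$.

In part (b) the extension is a \emph{differential} operator. Elliptic
pseudodifferential extensions are constructed in \cite{Mo}. We do not know
whether (b) remains true for non-elliptic $A$ such that $\gamma\partial_t+A$
is hypoelliptic.
\end{Rem}

\subsection{The plan of the proof}\label{SS:plan}
Hypoellipticity provides parametrices of arbitrarily small propagation, but
gives no control of their norms. In Section~\ref{S:class} we use a parametrix
to build an operator $w$ which preserves an indefinite Hermitian form and
differs from $1$ by a smoothing operator. We embed $W$ in $\RR^N$ and take $N$
successive commutators of $w$ with matrix functions of the coordinates. This
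localizes $w-1$ near a variable point $y\in\RR^N$, for reasons of support
alone. The resulting family defines a $K$-theory class, and $[B]$ is its
Alexander dual. The first coordinate of $y$ plays the role of the parameter
that is moved along the cylinder in \cite{Br}.

In Section~\ref{S:model} we study the model operator $\gamma\partial_t+A$ on
$M\times S^1$, for which hypoellipticity does imply resolvent estimates. In
Section~\ref{S:proof} we show that under these estimates our class is the usual
one. This gives Theorems~\ref{T:class} and~\ref{T:main}(a).
Section~\ref{S:converse} constructs the extension in Theorem~\ref{T:main}(b).

Index classes built from parametrices of small propagation go back to Connes
and Moscovici \cite{CM}. The principle that control of supports, without
control of norms, produces homology classes is that of controlled $K$-theory
\cite{PW}. We use no results from that theory.

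\section{The class of the operator $B$}\label{S:class}

\subsection{Parametrices}
Until Subsection~\ref{SS:duality}, $X$ may be any Riemannian manifold without
boundary, and $B$ is formally self-adjoint and hypoelliptic on $X$. Let $\calA$
be the $*$-algebra of properly supported operators which, together with their
formal adjoints, act continuously on $C_c^\infty(X,F)$. The smoothing operators
in $\calA$, that is, those with smooth kernel, form an ideal. A
\emph{parametrix} is an operator $Q=Q^*\in\calA$ such that $BQ-1$ is smoothing.
Then $QB-1$ is smoothing too. The local part of the following lemma is a
symmetric version of a classical fact, cf.\ \cite[Ch.~52]{Tr}.

\begin{Lem}\label{L:param}
There is a parametrix whose kernel is smooth off the diagonal and is supported
in any prescribed neighborhood of the diagonal.
\end{Lem}

\begin{proof}
Take a closed coordinate ball centered at $x\in X$. The $L^2$-sections $u$
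supported in the ball for which $Bu$ is smooth form a Fr\'echet space contained
in $H^1$. By the closed graph theorem, they satisfy
$\|u\|_1\le C(\|Bu\|_s+\|u\|_0)$ for some $s\ge0$. The Poincar\'e inequality
then gives a neighborhood $V$ of $x$ such that
\[
 \|u\|_0\ \le\ C\|Bu\|_s,\qquad u\in C_c^\infty(V).
\]
Let $\Pi$ be the orthogonal projection in $H^s$ onto the closure $\mathcal R$
of $BC_c^\infty(V)$. Let $L:\mathcal R\to L^2$ be the bounded operator with
$LBu=u$. For the $L^2$-product we have $(Lu,v)=(u,Lv)$ on $\mathcal R$. Hence
the form
\[
 (Q_Vu,v)\ :=\ (L\Pi u,v)+((1-\Pi)u,L\Pi v),\qquad u,v\in C_c^\infty(V),
\]
is Hermitian. It defines a symmetric operator
$Q_V:C_c^\infty(V)\to\mathcal D'(V)$ with $Q_VB=1$, and so $BQ_V=1$.

By hypoellipticity and the closed graph theorem, $Q_V$ maps $C_c^\infty(V)$
continuously to $C^\infty(V)$. By symmetry it extends to $\mathcal E'(V)$, and
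the extension still satisfies $BQ_V=1$. If $\phi,\psi\in C_c^\infty(V)$ have
disjoint supports, then $\psi Q_V\phi$ therefore maps every Sobolev space to
$C^\infty$, again continuously. Thus its kernel is smooth.

Choose a locally finite cover by small sets $V_j$ of this kind, a subordinate
partition of unity $\phi_j$, and functions $\psi_j\in C_c^\infty(V_j)$ equal to
$1$ near $\supp\phi_j$. Put $Q'=\sum\psi_jQ_{V_j}\phi_j$. Then
$BQ'-1=\sum[B,\psi_j]Q_{V_j}\phi_j$ is smoothing. Modulo smoothing operators,
$Q'^*\equiv Q'^*BQ'\equiv Q'$. So we may take $Q=(Q'+Q'^*)/2$.
\end{proof}

\subsection{The operator $w$}\label{SS:w}
Let $J=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. An
invertible operator $w$ on sections of $F\otimes\CC^2$ is \emph{$J$-unitary} if
$w^*Jw=J$. Denote by $w_{\pm\pm}$ its blocks with respect to the eigenspaces of
$J$. If $w$ is bounded, then
\[
 w_{++}^*w_{++}=1+w_{-+}^*w_{-+},\qquad w_{++}w_{++}^*=1+w_{+-}w_{+-}^*.
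\]
Hence $w_{++}$ is invertible and $\|w_{++}^{-1}\|\le1$.

For $Q=Q^*\in\calA$ put
\begin{equation}\label{E:w}
 w(B,Q)\ =\ -\left(
 \begin{pmatrix}1&B\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\-Q&1\end{pmatrix}
 \begin{pmatrix}1&B\\0&1\end{pmatrix}\right)^{2}.
\end{equation}
Each factor is $J$-unitary. If $Q$ is a parametrix, the product of the three
factors equals $\left(\begin{smallmatrix}0&B\\-Q&0\end{smallmatrix}\right)$
modulo smoothing operators. So $w(B,Q)-1$ is smoothing.

For real numbers $b,q$ and $\varkappa=1-bq$, formula \eqref{E:w} gives
\begin{equation}\label{E:scalar}
 w(b,q)\ =\ 1-2\varkappa
 \begin{pmatrix}\varkappa&b(1+\varkappa)\\-q&\varkappa\end{pmatrix}.
\end{equation}
Put $\omega(b)=w\big(b,b/(1+b^2)\big)$. Here $\varkappa=(1+b^2)^{-1}$, so
$\omega-1$ vanishes at infinity, and
$\omega_{++}=1-2\varkappa^2-i\varkappa b(1+2\varkappa)$. This function is real
only at $b=0$, where it equals $-1$ and crosses the real axis. Hence
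$[\omega_{++}]$ generates $K^1_c(\RR)$.

\subsection{Commutators}\label{SS:comm}
Let $p(s)$ be the orthogonal projection of $\CC^2$ onto the line through
$(\cos\vartheta(s),\sin\vartheta(s))$. Here $\vartheta$ is smooth and monotone,
equal to $0$ for $s\le-1$ and to $\pi/2$ for $s\ge1$. For $z\in S^1$ consider
the unitary matrix
\[
 g(s,z)\ =\ z\,p(s)+1-p(s).
\]
For $s\le-1$, and also for $s\ge1$, it is diagonal and independent of $s$.
Write $\TT=S^1\setminus\{1\}\cong\RR$.

Let $f:X\to\RR^N$ be a smooth map and let $Z\subset\RR^N$ be a locally compact
subset. We use the maximum norm on $\RR^N$. The pair $(f,Z)$ is
\emph{admissible} if, for some $r>0$, the set
\[
 \{(x,y)\in X\times Z:\ |f(x)-y|\le r\}
\]
is compact. Denote its projection to $X$ by $X_r$. Fix $0<\delta\le2^{-N}r$. A
properly supported operator is \emph{$\delta$-small} if
$|f(x)-f(x')|\le\delta$ on the support of its kernel.

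Let $w$ be a $\delta$-small $J$-unitary such that $w-1$ is smoothing. If $X$ is
closed, we allow $w-1$ to be merely compact. The inverse $w^{-1}=Jw^*J$ has the
same properties. For $(y,z)\in Z\times(S^1)^N$ put $w_0=w$ and
\begin{equation}\label{E:wj}
 w_j\ =\ g_j\,(w_{j-1}\oplus1)\,g_j^{-1}\,(w_{j-1}\oplus1)^{-1},\qquad
 g_j(x)\ =\ g\Big(\frac{f_j(x)-y_j}{\delta},\,z_j\Big).
\end{equation}
The bundle is doubled at each step. The matrix $g_j$ mixes the two copies and
commutes with $J$. Thus every $w_j$ is $J$-unitary.

\begin{Lem}\label{L:support}
The kernel of $w_N-1$ is supported where $|f(x)-y|\le r$, $x$ being the left
variable. If some $z_j$ equals $1$, then $w_N=1$.
\end{Lem}

\begin{proof}
By induction, $w_j$ is $2^j\delta$-small. With $k=(w_{j-1}-1)\oplus0$ we have
\[
 w_j-1\ =\ (g_jkg_j^{-1}-k)\,(w_{j-1}\oplus1)^{-1}.
\]
Suppose that $|f_j(x)-y_j|>2^j\delta$ and that $(x,x')$ lies in the support of
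$k$. Then $g_j$ is the same constant diagonal matrix near $x$ and near $x'$,
and this matrix commutes with $k$. Hence the left support of $w_j-1$ is
contained in the intersection of the left support of $w_{j-1}-1$ with
$\{|f_j-y_j|\le2^j\delta\}$. The first assertion follows. If $z_j=1$, then
$g_j=1$, and so $w_j=\dots=w_N=1$.
\end{proof}

Thus $w_N-1$ is a norm continuous family of compact operators on $L^2$, and it
belongs to $C_0(Z\times\TT^N,\calK)$. Since $(w_N)_{++}$ is invertible, we
obtain a class
\[
 \kappa(w)\ =\ [(w_N)_{++}]\ \in\ K^1_c(Z\times\TT^N).
\]
For a $\delta/2$-small parametrix $Q$, we put
\[
 \kappa(B;f,Z)\ =\ \kappa\big(w(B,Q)\big).
\]
The segment between two such parametrices consists of parametrices, and
$\delta$ can be varied continuously. So this class depends neither on $Q$ nor
on $\delta$. It is additive under direct sums, and it commutes with restriction
to closed subsets of $Z$.

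The class is also \emph{local}: it depends only on the restrictions of $B$ and
$f$ to a neighborhood of $X_r$. Indeed, $w_N-1$ is a fixed polynomial in $B$,
$Q$ and the $g_j^{\pm1}$, and its left support lies in $X_r$. By
Lemma~\ref{L:param}, $Q$ may be supported as close to the diagonal as we wish.

We next compute the commutator when $g$ is independent of $x$. Let
$e_0=\diag(1,0)$ and $e=ge_0g^{-1}$. On the sphere $\CC P^1$, the matrix
$g(s,z)$ is the rotation by $\arg z$ about the axis $p(s)$. As this axis moves
from $e_0$ to the opposite pole, the circles traced by $e$ sweep out
$\CC P^1\setminus\{e_0\}$ once. Therefore
\[
 \beta\ :=\ [e]-[e_0]
\]
is a Bott generator of $K^0_c(\RR\times\TT)$.

\begin{Lem}\label{L:bott}
Let $v$ be a family of $J$-unitaries with $v-1\in C_0(\Omega,\calK)$. On
$\Omega\times\RR\times\TT$ consider the family
$c=g(v\oplus1)g^{-1}(v\oplus1)^{-1}$. Then $[c_{++}]=[v_{++}]\times\beta$.
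\end{Lem}

\begin{proof}
We have $J|v|^sJ=|v|^{-s}$. So the polar decomposition deforms $v$, through
$J$-unitaries, to a unitary $u$ commuting with $J$. For $v=u$ we get
\[
 c_{++}\ =\ \big(u_{++}\otimes e+1\otimes(1-e)\big)
 \big(u_{++}\otimes e_0+1\otimes(1-e_0)\big)^{-1}.
\]
This is the formula for the product $[u_{++}]\times([e]-[e_0])$.
\end{proof}

\subsection{Duality}\label{SS:duality}
For an admissible pair, let $\beta_{f,Z}\in K^0_c(X\times Z\times\TT^N)$ be the
pull-back of $\beta^{\times N}$ under
$(x,y,z)\mapsto((f(x)-y)/\delta,z)$. The slant product with $\beta_{f,Z}$ is a
map
\[
 \calD_{f,Z}:\ K_1(X)\ \longrightarrow\ K^1_c(Z\times\TT^N).
\]
It commutes with restriction to closed subsets of $Z$. It factors through the
restriction to any open neighborhood of $X_r$.

Now return to $X=W\setminus M$. After decreasing $\eps$, choose an embedding
$f:W\to\RR^N$, $N\ge2$, with $f(x,t)=(t,f_M(x))$ on $U$ and $f_1\le-\eps$
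outside $U$. Let $O$ be a thin open tubular neighborhood of $f(W)$. Put
$a=-\eps/2$ and
\[
 Z=O\cap\{y_1\le a\},\qquad Z_0=O\cap\{y_1=a\}.
\]
Both $(f,Z)$ and $(f,Z_0)$ are admissible. Let $I\subset(-\eps,0)$ be an open
interval containing $a$.

We use Alexander duality in $K$-theory, in the following form: the maps
\begin{equation}\label{E:dual}
\begin{split}
 \calD_{f,Z}&:\ K_1(X)\to K^1_c(Z\times\TT^N),\\
 \calD_{f,Z_0}&:\ K_1(M\times I)\to K^1_c(Z_0\times\TT^N)
\end{split}
\end{equation}
are isomorphisms. Indeed, by Atiyah's theorem \cite{At}, the map
$(f(x)-y)/\delta$ exhibits $X^+=W/M$ and the Thom space $Z^+$ as
Spanier--Whitehead duals. The same holds for $(M\times I)^+$ and $Z_0^+$. See
also \cite{KKS} and \cite[\S4]{Ka}. We define
\begin{equation}\label{E:def}
 [B]\ :=\ \calD_{f,Z}^{-1}\,\kappa(B;f,Z)\ \in\ K_1(X).
\end{equation}

This class does not depend on the choices. Both $\kappa$ and $\calD$ are
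compatible with shrinking $O$ and with isotopies of $f$, the collar and $a$.
Appending a zero coordinate to $f$ multiplies both by the same Bott class, by
Lemma~\ref{L:bott}. Finally, any two choices become isotopic after enough zero
coordinates are appended.

Restricting \eqref{E:def} to $Z_0$ gives
\begin{equation}\label{E:slice}
 \calD_{f,Z_0}\big([B]|_{M\times I}\big)\ =\ \kappa(B;f,Z_0).
\end{equation}

\section{The model operator}\label{S:model}

We first single out operators that have a class in the usual sense.

\begin{Def}
A formally self-adjoint differential operator $T$ on a closed manifold $Y$ is
\emph{tame} if the following conditions hold.
\begin{enumerate}
\item $T$ is essentially self-adjoint and has compact resolvent.
\item For $\lambda\ge1$, the operator $R_\lambda=(T^2+\lambda^2)^{-1}$ preserves
smooth sections.
\item Off the diagonal, the kernel of $R_\lambda$ is smooth and is
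$O(\lambda^{-\infty})$ in the $C^\infty$-topology.
\end{enumerate}
\end{Def}

Put $\chi_0(b)=b(1+b^2)^{-1/2}$.

\begin{Lem}\label{L:fred}
If $T$ is tame, then $\chi_0(T)$ is a Fredholm module over $C(Y)$. Its class
$[T]_{\rm an}\in K_1(Y)$ is represented in $E$-theory by the asymptotic morphism
\[
 \alpha_\lambda:\ C_0(\RR)\otimes C(Y)\to\calK,\qquad
 h\otimes\phi\ \mapsto\ h(T/\lambda)\,\phi.
\]
\end{Lem}

\begin{proof}
We have $\chi_0(T)=\frac2\pi\int_0^\infty TR_{\sqrt{1+\nu^2}}\,d\nu$. If $\phi$
and $\psi$ have disjoint supports, then $\phi\chi_0(T)\psi$ is thus a norm
convergent integral of compact operators. By Kasparov's lemma
\cite[\S5.4]{HR}, $\chi_0(T)$ commutes with $C(Y)$ modulo $\calK$. Also
$1-\chi_0(T)^2$ is compact.

Let $T_\lambda=\lambda(T\pm i\lambda)^{-1}$, let $\phi\in C(Y)$ be real, and let
$\nu>0$. Denote by $1_j$ the characteristic function of
$\{j\nu\le\phi<(j+1)\nu\}$. Then $\|T_\lambda\|\le1$, and
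$\|1_jT_\lambda1_k\|\to0$ when $|j-k|\ge2$. Replacing $\phi$ by
$\sum j\nu1_j$, we find $\limsup\|[T_\lambda,\phi]\|\le4\nu$. By the
Stone--Weierstrass theorem, $\|[h(T/\lambda),\phi]\|\to0$ for all
$h\in C_0(\RR)$. So $\alpha$ is an asymptotic morphism.

Let $\Pi$ be the positive spectral projection of $T$. The operators
$\Pi e^{-|T|/\lambda}$ form a quasicentral approximate unit for the Toeplitz
extension $\phi\mapsto\Pi\phi\Pi$, which represents $[T]_{\rm an}$. The
Connes--Higson morphism \cite[\S25.5]{Bl} defined by this approximate unit is
asymptotic to the restriction of $\alpha$ to $C_0(0,\infty)\otimes C(Y)$. Since
$C_0(0,\infty)\subset C_0(\RR)$ is a homotopy equivalence, the lemma follows.
\end{proof}

We fix the sign conventions so that the map on $K$-theory induced by $\alpha$
sends $[\omega_{++}]\times x$ to the slant product of $x$ with $[T]_{\rm an}$.

\begin{Lem}\label{L:tame}
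Let $T$ be formally self-adjoint on a closed manifold $Y$. Suppose that
$L=T^2-\partial_t^2$ is hypoelliptic on $Y\times\RR$. Then $T$ is tame, and
$e^{-t|T|}$ is smoothing for $t>0$. Moreover, each $C^\infty$-seminorm of
$R_\lambda u$ is bounded by a power of $\lambda$ times a $C^\infty$-seminorm
of $u$.
\end{Lem}

\begin{proof}
Since $L(e^{i\lambda t}u)=e^{i\lambda t}(T^2+\lambda^2)u$, the operator
$T^2+\lambda^2$ is hypoelliptic. So the deficiency spaces of $T$ consist of
smooth sections, and hence vanish. It also follows that $R_\lambda$ preserves
smoothness.

For $u\in L^2$, the section $e^{-t|T|}u$ is annihilated by $L$ for $t>0$, and so
it is smooth. Thus $e^{-t|T|}$ maps $L^2$ continuously to $C^\infty$. By
self-adjointness and the semigroup law, it is smoothing. In particular, $T$ has
compact resolvent.

Let $V'\Subset V\subset Y$ be open. Apply the closed graph theorem to the space
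of $v\in L^2(V\times(-1,1))$ with $Lv$ smooth, and substitute
$v=e^{i\lambda t}u$. For all $j$ and $k$ we obtain $s$ and $C$ such that
\[
 \lambda^j\|u\|_{H^k(V')}\ \le\ C\big(\lambda^s\|(T^2+\lambda^2)u\|_{C^s(V)}
 +\|u\|_{L^2(V)}\big),\qquad\lambda\ge1,
\]
whenever $u\in L^2(V)$ and $(T^2+\lambda^2)u$ is smooth on $V$. The case
$V=V'=Y$ gives the last assertion. If $\phi$ and $\psi$ have disjoint supports,
the estimate shows that $\phi R_\lambda\psi$ is $O(\lambda^{-\infty})$ as an
operator $L^2\to H^{2k}$. Taking adjoints, the same holds for
$H^{-2k}\to L^2$. By interpolation it holds for $H^{-k}\to H^k$, for every $k$.
This is condition (3).
\end{proof}

\begin{Lem}\label{L:model}
Suppose that $\gamma\partial_t+A$ is hypoelliptic on a collar. Then $A$ is
tame. The model operator $\hat B=\gamma\partial_t+A$ on $M\times S^1$ is tame
and hypoelliptic, and
\[
 [\hat B]_{\rm an}\ =\ \pm[A]\times[-i\partial_t].
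\]
\end{Lem}

\begin{proof}
By translation invariance, $\gamma\partial_t+A$ is hypoelliptic on $M\times\RR$
and on $M\times S^1$. Its square is $A^2-\partial_t^2$, so Lemma~\ref{L:tame}
applies to $A$. As $A$ is odd, $\chi_0(A)$ is a graded Fredholm module, and it
defines $[A]\in K_0(M)$.

Let $\ell$ be the length of the circle. On the Fourier mode $e^{i\tau t}$, the
operator $(\hat B^2+\lambda^2)^{-1}$ acts as $(A^2+\lambda^2+\tau^2)^{-1}$.
Together with Lemma~\ref{L:tame}, this gives conditions (1) and (2). It also
gives condition (3) at pairs of points with different components in $M$.

For $t\ne t'$, the operator-valued kernel of $(\hat B^2+\lambda^2)^{-1}$ is
\[
 \sum_{n\in\mathbb Z}\frac{e^{-|t-t'+n\ell|\,\mu}}{2\mu},\qquad
 \mu=(A^2+\lambda^2)^{1/2}\ \ge\ \tfrac12(|A|+\lambda).
\]
Where the distance from $t$ to $t'$ exceeds $8c$, this kernel has the form
$e^{-c|A|}H_\lambda(t,t')e^{-c|A|}$. Here $H_\lambda$ and all its derivatives
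are $O(e^{-c\lambda})$ in the operator norm of $L^2(M)$. Since $e^{-c|A|}$ is
smoothing, condition (3) holds at these pairs of points too.

Finally,
\[
 \chi_0(\hat B)\chi_0(A)+\chi_0(A)\chi_0(\hat B)
 \ =\ 2A\chi_0(A)(1+\hat B^2)^{-1/2}\ \ge\ 0.
\]
Also, $\chi_0(\hat B)-\chi_0(\gamma\partial_t)$ is compact on the tensor product
of $L^2(S^1)$ with each eigenspace of $A^2$. These are the positivity and
connection conditions that characterize the Kasparov product
\cite[\S18.4]{Bl}.
\end{proof}

\subsection{H\"ormander's criterion}\label{SS:H}
We shall use the following result \cite[\S22.1]{Ho}. Let $p\in S^k_{1,0}$ be the
full symbol of a square system of pseudodifferential operators, and let
$0\le\rho'<\rho\le1$. Suppose that, locally uniformly in $x$ and for large
$|\xi|$, the inverse $p^{-1}$ exists and is bounded, and
\begin{equation}\label{E:H}
 \|p^{-1}\|\,\|\partial_\xi^\mu\partial_x^\nu p\|\ \le\
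 C_{\mu\nu}|\xi|^{-\rho|\mu|+\rho'|\nu|},\qquad|\mu|+|\nu|\ge1.
\end{equation}
Then the system is hypoelliptic.

For example, let $T$ be formally self-adjoint and elliptic of order $m\ge1$ on a
closed manifold. Then $T^2-\partial_t^2$ satisfies \eqref{E:H} with $\rho=1/m$
and $\rho'=0$. Hence $T$ is tame.

\section{Proof of Theorems~\ref{T:class} and~\ref{T:main}(a)}\label{S:proof}

\begin{Prop}\label{P:compare}
Let $T$ be tame and hypoelliptic on a closed manifold $Y$. Then, for every
admissible pair $(f,Z)$,
\[
 \kappa(T;f,Z)\ =\ \calD_{f,Z}\,[T]_{\rm an}.
\]
\end{Prop}

We deduce the theorems first and then prove the proposition.

\subsection{Proof of the theorems}
The class \eqref{E:def} is additive. If $B$ is an invertible bundle map, we take
$Q=B^{-1}$ and get $w=1$. This proves (i).

The map $\partial$ is the restriction to $M\times I$, followed by the suspension
isomorphism $K_1(M\times I)\cong K_0(M)$. By \eqref{E:dual}, \eqref{E:slice} and
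the locality of $\kappa$, the class $[B]|_{M\times I}$ depends only on $B$ near
$M\times\{a\}$. Since $\eps$ is arbitrarily small, this fact and
\eqref{E:exact} prove (ii).

Suppose that $B$ agrees on $M\times I$ with a tame hypoelliptic operator
$\hat B$ on $M\times S^1$, where $I$ is identified with an arc. We claim that
\begin{equation}\label{E:agree}
 [B]|_{M\times I}\ =\ [\hat B]_{\rm an}|_{M\times I}.
\end{equation}
Choose a closed plane curve $(\varrho_1,\varrho_2)$ which equals $(t,0)$ near
$t=a$, and such that $\varrho_2=1$ at all other points where $\varrho_1=a$. Put
$\hat f(x,t)=(\varrho_1(t),f_M(x)+\varrho_2(t)v)$, where $v\in\RR^{N-1}$ is a
long vector. Then $\hat f$ comes close to $Z_0$ only near $t=a$, where it equals
$f$. By locality and Proposition~\ref{P:compare},
\[
 \kappa(B;f,Z_0)\ =\ \kappa(\hat B;\hat f,Z_0)\ =\
 \calD_{f,Z_0}\big([\hat B]_{\rm an}|_{M\times I}\big).
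\]
Now \eqref{E:agree} follows from \eqref{E:dual} and \eqref{E:slice}.

To prove (iii), we may omit $\eta$, by (i) and (ii). Apply \eqref{E:agree} to
the model operator. The restriction of $[-i\partial_t]$ to $I$ generates
$K_1(I)$, so Lemma~\ref{L:model} gives $\partial[B]=\pm[A]$.

If $B$ is elliptic on $U$, choose a smooth map $\varrho:S^1\to(-\eps,0)$ which
is the identity on a small arc $I$. Evaluate the coefficients of $B$ at
$\varrho(t)$ and take the symmetric part. This gives an elliptic operator
$\hat B$ on $M\times S^1$, which is tame by Subsection~\ref{SS:H}. Since
restriction from the open collar to $M\times I$ is an isomorphism,
\eqref{E:agree} yields the first assertion of (iv). The second is a direct
consequence of Proposition~\ref{P:compare}.

Theorem~\ref{T:main}(a) follows from Lemma~\ref{L:model}, (ii) and (iii).
\hfill$\square$

\subsection{Change of the parametrix}
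We begin the proof of Proposition~\ref{P:compare}. Fix $\delta$ and a
$\delta/2$-small parametrix $Q$ of $T$. Multiply the kernel of $TR_\lambda$ by a
fixed real symmetric cut-off function, equal to $1$ near the diagonal. If its
support is thin enough, we obtain a $\delta/2$-small symmetric operator
\[
 Q_\lambda\ =\ TR_\lambda+\mathcal E_\lambda\ \in\ \calA.
\]
By tameness, $\mathcal E_\lambda$ is smoothing and is $O(\lambda^{-\infty})$ in
$C^\infty(Y\times Y)$.

Let $T^{-1}$ denote the inverse of $T$ on $(\Ker T)^\perp$, extended by zero. By
hypoellipticity, it belongs to $\calA$ and is a parametrix. So $Q-T^{-1}$ is
smoothing. Thus, modulo smoothing operators, $(1-s)Q+sQ_\lambda$ equals
$q_s(T)$, where $q_s(0)=0$ and
\[
 q_s(b)\ =\ \frac{1-s}{b}+\frac{sb}{b^2+\lambda^2},\qquad b\ne0.
\]
Since $1-bq_s(b)=O(b^{-2})$, formula \eqref{E:scalar} shows that
$w(b,q_s(b))-1=O(|b|^{-1})$. Hence $w(T,q_s(T))-1$ is compact. It follows that
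\[
 w\big(T,(1-s)Q+sQ_\lambda\big),\qquad0\le s\le1,
\]
is a path of $\delta$-small $J$-unitaries in $1+\calK$. It is polynomial in $s$,
and therefore norm continuous.

Conjugation by $\diag(\lambda^{-1/2},\lambda^{1/2})$, which lies in the
connected group $SL_2(\RR)$ of constant $J$-unitaries, carries $w(T,Q_\lambda)$
to $w^\lambda:=w(T/\lambda,\lambda Q_\lambda)$. We conclude that
\begin{equation}\label{E:lambda}
 \kappa(T;f,Z)\ =\ \kappa(w^\lambda)\qquad\text{for all }\lambda\ge1.
\end{equation}

\subsection{The limit $\lambda\to\infty$}
Note that $w(T/\lambda,\lambda TR_\lambda)=\omega(T/\lambda)$. The difference
$w^\lambda-\omega(T/\lambda)$ is a sum of monomials in $T$, $R_\lambda$ and
$\mathcal E_\lambda$, multiplied by powers of $\lambda$. Each monomial contains
a factor $\mathcal E_\lambda$. The powers of $T$ commute with $R_\lambda$ and
can be absorbed into these factors. Therefore
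\[
 \|w^\lambda-\omega(T/\lambda)\|\ =\ O(\lambda^{-\infty}).
\]

Let $\omega_N(b,x,y,z)$ be the matrix function obtained by applying
\eqref{E:wj} to $\omega(b)$. By Lemma~\ref{L:fred}, the entries of
$\omega(T/\lambda)$ asymptotically commute with those of the $g_j$. The
commutation is uniform in $(y,z)$, because only a compact set of parameters is
involved. Hence, uniformly in $(y,z)$,
\[
 (w^\lambda)_N\ =\ 1+\alpha_\lambda(\omega_N-1)+o(1).
\]
The $++$ blocks of $(w^\lambda)_N$ have inverses of norm at most $1$. So, for
large $\lambda$, we get $\kappa(w^\lambda)=\alpha_*[(\omega_N)_{++}]$.

Apply Lemma~\ref{L:bott} $N$ times, with the $(f_j(x)-y_j)/\delta$ treated as
independent variables, and then pull back. We obtain
$[(\omega_N)_{++}]=[\omega_{++}]\times\beta_{f,Z}$. By Lemma~\ref{L:fred},
$\alpha_*$ sends this class to $\calD_{f,Z}[T]_{\rm an}$. Together with
\eqref{E:lambda}, this proves Proposition~\ref{P:compare}. \hfill$\square$

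\section{Proof of Theorem~\ref{T:main}(b)}\label{S:converse}

Let $A$ be elliptic of order $m\ge1$, with $\iota_*[A]=0$. We have to construct
$B$. The principal symbol of a differential operator is even or odd in $\xi$,
while a general symbol is neither. The next lemma lets us realize the even and
the odd part of a symbol at different orders.

\begin{Lem}\label{L:cube}
Let $P$ and $S$ be differential operators of orders $l\ge1$ and $3l-1$, with
Hermitian principal symbols $p$ and $s$. Suppose that $ps+sp=0$ and that
$p^2+s^2>0$ for $\xi\ne0$. Then $P^3+S$ is hypoelliptic.
\end{Lem}

\begin{proof}
We work in a chart. Let $\Lambda^\nu$ be a properly supported operator with
symbol $|\xi|^\nu$ for large $\xi$, and put $\mu=l-1/3$. The equation
$(P^3+S)u=h$ is equivalent to the system
\[
 Su+Pu_2=h,\qquad Pu-u_3=0,\qquad -u_2+Pu_3=0.
\]
Take $u$, $\Lambda^{-2\mu}u_2$ and $\Lambda^{-\mu}u_3$ as the unknowns. Multiply
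the equations by $\Lambda^{-3\mu}$, $\Lambda^{-\mu}$ and $\Lambda^{-2\mu}$,
respectively. Modulo smoothing operators, we obtain a system whose symbol lies
in $S^{1/3}_{1,0}$ and equals $\mathsf M+O(|\xi|^{-2/3})$, where
\[
 \mathsf M=\begin{pmatrix}\tilde s&\tilde p&0\\ \tilde p&0&-1\\0&-1&\tilde p
 \end{pmatrix},\qquad
 \tilde s=|\xi|^{-3\mu}s,\quad\tilde p=|\xi|^{-\mu}p.
\]

We claim that $\mathsf M^{-1}$ is bounded for $|\xi|\ge1$. Since $\tilde p^2$
commutes with $\tilde s$, the matrix $\mathsf M$ splits along the eigenspaces of
$\tilde p^2$. It is the sum of a bounded matrix and of $\tilde p$ times a
permutation matrix. This proves the claim on the eigenspaces with large
eigenvalue. On the other eigenspaces $\tilde p$ is bounded, and
$\mathsf Mv=h$ gives
\[
 (\tilde s+\tilde p^3)v_1=h_1+\tilde p^2h_2+\tilde ph_3,\qquad
 v_3=\tilde pv_1-h_2,\qquad v_2=\tilde pv_3-h_3.
\]
Since $(\tilde s+\tilde p^3)^2=\tilde s^2+\tilde p^6\ge c>0$, the claim follows.

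Hence \eqref{E:H} holds with $\rho=2/3$ and $\rho'=1/3$.
\end{proof}

\subsection{Changing the order along the collar}
On $U$ write $\xi=(\xi',\tau)$. A \emph{weight} is one of the functions
$1+|\tau|+|\xi'|^m$ or $(1+|\xi|)^k$, $k\ge0$. We say that a differential
operator has weight $\sfm$ and leading part $p$ if, in product coordinates, its
full symbol $\tilde p$ satisfies
\[
 \|\partial_\xi^\mu\partial_x^\nu\tilde p\|\le
 C_{\mu\nu}\,\sfm\,(1+|\xi|)^{-|\mu|/m},\qquad\tilde p-p=o(\sfm).
\]
An operator of order $k$ has weight $(1+|\xi|)^k$. The operator
$\gamma\partial_t+A$ has weight $1+|\tau|+|\xi'|^m$ and leading part
$i\gamma\tau+\sigma(A)$, where $\sigma$ denotes the principal symbol.

Let $\chi(t)$ be a smooth monotone function which vanishes for $t\ge t_0$,
equals $e^{-1/(t_0-t)}$ just to the left of $t_0$, and reaches the value $1$
further to the left. Then $|\chi^{(j)}|\le C_{j,\zeta}\,\chi^{1-\zeta}$ for all
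$j$ and all $\zeta\in(0,1)$.

\begin{Lem}\label{L:switch}
Let $P_0$ and $P_1$ have weights $\sfm_0,\sfm_1$ and leading parts $p_0,p_1$.
Suppose that, for large $|\xi|$,
\begin{equation}\label{E:aligned}
 |(p_0+\theta p_1)v|\ \ge\ c\,(\sfm_0+\theta\sfm_1)|v|,\qquad0\le\theta\le1.
\end{equation}
Then $P_0+\chi P_1\chi$ is hypoelliptic.
\end{Lem}

\begin{proof}
Put $\rho=1/m$ and $\sfm=\sfm_0+\chi^2\sfm_1\ge1$. For small $\zeta$ we have
\[
 \chi^{2-2\zeta}\sfm_1\ =\ (\chi^2\sfm_1)^{1-\zeta}\,\sfm_1^\zeta\ \le\
 C\,\sfm\,(1+|\xi|)^{\rho/2}.
\]
The full symbol of $P_0+\chi P_1\chi$ is
\[
 \tilde p\ =\ \tilde p_0+\chi^2\tilde p_1+
 \sum_{j\ge1}\frac{(-i)^j}{j!}\,\chi\chi^{(j)}\,\partial_\tau^j\tilde p_1.
\]
The last sum is $O(\sfm|\xi|^{-\rho/2})$. So \eqref{E:aligned} gives
$\|\tilde p^{-1}\|\le C/\sfm$ for large $|\xi|$. The same bounds give
$\|\partial_\xi^\mu\partial_x^\nu\tilde p\|\le
C\sfm|\xi|^{-\rho|\mu|+\rho|\nu|/2}$. Hence \eqref{E:H} holds with
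$\rho'=\rho/2$.
\end{proof}

Thus, moving away from $M$, we can pass from $P_0$ to $P_0+P_1$ within an
arbitrarily thin part of the collar. We call this \emph{switching on} $P_1$. It
preserves formal self-adjointness if $P_1$ is formally self-adjoint.

\subsection{Regular symbols}
Let $\pi:S^*W\to W$ be the unit cosphere bundle. A function on $S^*W$ is
\emph{polynomial} if it is polynomial in $\xi$, with coefficients smooth in $x$.
It is \emph{regular} if it is a polynomial function divided by a positive scalar
polynomial function. The denominator $d$ can be taken even, since we may replace
it by $d(\xi)d(-\xi)$.

Regularity is a local property over $W$, because $n_j/d_j$ can be patched to
$\sum\phi_jn_j/\sum\phi_jd_j$. The inverse of an invertible regular matrix is
regular. Let $e$ be a regular orthogonal projection, and let $T=Te$ be regular
and injective on $\Ran e$. Then the orthogonal projection onto $\Ran T$ is
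regular, since it equals
\begin{equation}\label{E:range}
 T(T^*T+1-e)^{-1}T^*.
\end{equation}
The next lemma is a fibered form of a standard approximation theorem of real
algebraic geometry \cite[Ch.~12, 13]{BCR}.

\begin{Lem}\label{L:regular}
Let $e$ be a continuous orthogonal projection in $\pi^*F$ which is regular over
a neighborhood of a closed set $Y\subset W$. Then $e$ is a uniform limit of
regular orthogonal projections that agree with $e$ near $Y$.
\end{Lem}

\begin{proof}
We first work over a closed ball or half-ball in $W$. There $\Ran e$ is
isomorphic to the pull-back of a bundle on the sphere $S^{n-1}$, where
$n=\dim W\ge2$. As a semigroup, $K^0(S^{n-1})$ is generated by $\pm1$ and the
projections $\frac12(1\pm c(\xi))$, where $c$ is a Clifford multiplication.
Hence $\Ran e\oplus\CC^j\cong\Ran e_0$ for some $j$ and some polynomial
orthogonal projection $e_0$.

By the Weierstrass theorem, we can approximate the embedding
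$\CC^j\to\Ran e_0$ by a polynomial one. By \eqref{E:range}, the orthogonal
complement of its range in $\Ran e_0$ is the range of a regular projection
$e_1$. Moreover, $\Ran e_1\cong\Ran e$. Approximate this isomorphism by a
regular map $T=Te_1$ with values in $\pi^*F$. The projection $e'$ onto $\Ran T$
is regular, and it is as close to $e$ as we wish.

Now let $\phi$ be a cut-off function supported in the interior of the ball.
Replace $e$ by the projection onto the range of $(1-\phi+\phi e')e$. The new
projection is close to $e$. It equals $e$ where $\phi=0$ and $e'$ where
$\phi=1$, and it is regular wherever $e$ was regular. We repeat this for
finitely many balls disjoint from $Y$. They are chosen so that the interiors of
the sets $\{\phi=1\}$, together with the given neighborhood of $Y$, cover $W$.
\end{proof}

\subsection{Reduction to an elliptic operator of odd order}\label{SS:odd}
We may assume that $W$ is connected and that $M\ne\emptyset$. We build $B$ by
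moving from $M$ into the collar.

Suppose first that $m$ is even. Put $G_0=\Lambda^{>0}T^*M\otimes E^+$, and let
$\eta_0$ interchange the two summands of the graded bundle $G_0\oplus G_0$. Let
$\Delta$ be a connection Laplacian on $G_0$. Start with
$(\gamma\partial_t+A)\oplus\eta_0$, and switch on
$\gamma\partial_t+\Delta^{m/2}\eta_0$ in the second summand. Condition
\eqref{E:aligned} holds, since $\gamma$ anticommutes with $\eta_0$. This replaces
$A$ by $A\oplus(1+\Delta^{m/2})\eta_0$, which has the same symbol class. The new
bundle $E^+$ is $\Lambda^\bullet T^*M\otimes E^+$. So, keeping the old notation,
we may assume that $E^+$ carries a formally self-adjoint operator $D$ of Dirac
type.

If $m$ is even, put $k=m+1$ and $A_1^+=iA^+D$. If $m$ is odd, put $k=m$ and
$A_1^+=A^+$. Let $A_1$ be the odd formally self-adjoint operator with component
$A_1^+$. Switch on $i\gamma(-i\partial_t)^k+A_1$. To check \eqref{E:aligned},
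note that
\[
 (p_0+\theta p_1)^2\ =\ (\tau+\theta\tau^k)^2+
 \big(\sigma(A)+\theta\sigma(A_1)\big)^2.
\]
The operator $\sigma(A^+)+\theta\sigma(A_1^+)$ equals $(1+\theta)\sigma(A^+)$ or
$\sigma(A^+)(1+i\theta\sigma(D))$. In both cases its singular values are
comparable to $|\xi'|^m+\theta|\xi'|^k$, as required.

We have arrived at a formally self-adjoint elliptic operator $B_1$ of odd order
$k$ on the collar, independent of $t$. Let $h_0$ be the sign of $\sigma(B_1)$.
It is an odd function of $\xi$. Its positive eigenbundle $L_0$ over $S^*W|_M$ is
obtained by clutching $E^+$ and $E^-$ along the equator $\tau=0$ by means of
$\sigma(A_1^+)$. This symbol is homotopic to $\sigma(A^+)$. Hence the coboundary
map
\[
 \partial':\ K^0(S^*W|_M)\ \to\ K^1_c(T^*W|_M)\cong K^0_c(T^*M)
\]
sends $[L_0]$ to the symbol class of $A$, up to sign.

\subsection{Extension of the symbol}
We use Poincar\'e duality in the following form \cite{BDT,MP}. There are
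isomorphisms $K_1(X)\cong K^1_c(T^*W)$ and $K_0(M)\cong K^0_c(T^*M)$. The second
sends the class of an elliptic operator to its symbol class. Under them,
$\partial$ corresponds, up to sign, to restriction to $T^*W|_M$. By
\eqref{E:exact} and the hypothesis $\iota_*[A]=0$, the class $\partial'[L_0]$
therefore extends to $K^1_c(T^*W)$.

Consider the exact sequence
\[
 K^0(W)\to K^0(S^*W)\overset{\partial'}{\longrightarrow}K^1_c(T^*W)\to K^1(W)
\]
and its analogue over $M$. The last arrow is zero, since $T^*W$ has a nowhere
vanishing section. So there is a bundle $L$ on $S^*W$ such that $[L]|_M-[L_0]$
is pulled back from $M$. After adding a trivial bundle to $L$, we have
$L|_M\cong L_0\oplus\pi^*G^+$ for some bundle $G^+$ over $M$.

Choose $G^-$ so that $E\oplus G^+\oplus G^-$ is trivial of very large rank, and
extend this bundle to a trivial Hermitian bundle $F$ over $W$. Since the rank is
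large, the embedding $L|_M\subset\pi^*F$ extends over $S^*W$. Let
$G=G^+\oplus G^-$, and let $\eta_1=\pm1$ on $G^\pm$. The reflection in $L$ is a
continuous self-adjoint involution $h$ of $\pi^*F$. We may arrange that it
equals $h_0\oplus\eta_1$ over a collar.

Apply Lemma~\ref{L:regular} twice: first to $h_0$ over a closed collar, and then
over $W$ relative to a smaller collar. In this way we can make $h$ regular, with
$h=h_1\oplus\eta_1$ over a collar and $\|h_1-h_0\|<1/10$.

\subsection{The operator in the interior}
Write $dh=p+s$, where $d$ is a positive even scalar polynomial, $p$ is an odd
polynomial and $s$ is an even one. The identities $h(\xi)^2=h(-\xi)^2=1$ give
\[
 ps+sp=0,\qquad p^2+s^2=d^2.
\]
Multiply the homogeneous components of $p$ and $s$ by powers of $|\xi|^2$. For a
large odd $l>k$, we can thus make $p$ and $s$ homogeneous of degrees $l$ and
$3l-1$, without changing them on $S^*W$.

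Choose formally self-adjoint differential operators $P$ and $S$ with these
principal symbols. Over the collar we take them block diagonal, with $P=0$ on
$G$. By Lemma~\ref{L:cube}, the operator $P^3+S$ is hypoelliptic. Over the
collar it splits as $B_E\oplus B_G$. Here $B_G$ is elliptic of order $3l-1$, and
its principal symbol on $S^*W$ is $d\eta_1$.

On $E$, the function $p/d$ is the odd part of $h_1$. Since $h_0$ is odd, we have
$\|p/d-h_0\|<1/10$ and $\|(p/d)^3-h_0\|<3/10$ on $S^*W$. Hence $B_E$ is elliptic
of order $3l$, and both $h_0\sigma(B_1)$ and $h_0\sigma(B_E)$ have positive
definite real part. So \eqref{E:aligned} holds for the pair $B_1,B_E$. It
clearly holds for the pair $\eta_1,B_G$.

Continue the operator of Subsection~\ref{SS:odd}, with $\eta_1$ added as a direct
summand, by switching on $B_E$ and $B_G$. This gives
$(B_1+B_E)\oplus(\eta_1+B_G)$. Now $B_1$ and $\eta_1$ are lower order terms of
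elliptic operators, so we may remove them by a symmetric cut-off. From there on
we use $P^3+S$.

The resulting differential operator $B$ is formally self-adjoint. It is
hypoelliptic, because hypoellipticity is a local property. Near $M$ it has the
form \eqref{E:form}, with $\eta=\eta_1$ if $m$ is odd and
$\eta=\eta_0\oplus\eta_1$ if $m$ is even. Thus $A$ bounds over $W$. The opposite
implication is part (a). \hfill$\square$

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc.
\textbf{11} (1961), 291--310.

\bibitem{BDT} P.~Baum, R.~G. Douglas, and M.~E. Taylor, \emph{Cycles and
relative cycles in analytic $K$-homology}, J. Differential Geom. \textbf{30}
(1989), 761--804.

\bibitem{Bl} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic
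geometry}, Springer, 1998.

\bibitem{BLZ} B.~Booss-Bavnbek, M.~Lesch, and C.~Zhu, \emph{The Calder\'on
projection: new definition and applications}, J. Geom. Phys. \textbf{59}
(2009), 784--826.

\bibitem{Br} M.~Braverman, \emph{New proof of the cobordism invariance of the
index}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1095--1101.

\bibitem{Ca} C.~Carvalho, \emph{A $K$-theory proof of the cobordism invariance
of the index}, arXiv:math/0408260.

\bibitem{CM} A.~Connes and H.~Moscovici, \emph{Cyclic cohomology, the Novikov
conjecture and hyperbolic groups}, Topology \textbf{29} (1990), 345--388.

\bibitem{DGM} R.~J. Deeley, M.~Goffeng, and B.~Mesland, \emph{Bordisms and
unbounded $KK$-theory}, arXiv:2603.26450.

\bibitem{Fr} M.~Fries, \emph{Relative $K$-homology of higher-order differential
operators}, arXiv:2308.01977.

\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford
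University Press, 2000.

\bibitem{Hi} M.~Hilsum, \emph{Bordism invariance in $KK$-theory}, Math. Scand.
\textbf{107} (2010), 73--89.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential
operators III}, Springer, 1985.

\bibitem{KKS} D.~S. Kahn, J.~Kaminker, and C.~Schochet, \emph{Generalized
homology theories on compact metric spaces}, Michigan Math. J. \textbf{24}
(1977), 203--224.

\bibitem{Ka} G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Ko} J.~J. Kohn, \emph{Hypoellipticity and loss of derivatives}, with an
appendix by M.~Derridj and D.~S. Tartakoff, Ann. of Math. \textbf{162} (2005),
943--986.

\bibitem{Kr} T.~Krainer, \emph{Cobordism invariance of the index for
realizations of elliptic operators revisited}, arXiv:2301.00100.

\bibitem{MP} R.~B. Melrose and P.~Piazza, \emph{Analytic $K$-theory on manifolds
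with corners}, Adv. Math. \textbf{92} (1992), 1--26.

\bibitem{Mo} S.~Moroianu, \emph{On Carvalho's $K$-theoretic formulation of the
cobordism invariance of the index}, arXiv:math/0612217.

\bibitem{Pal} R.~S. Palais, \emph{Seminar on the Atiyah--Singer index theorem},
Ann. of Math. Studies 57, Princeton University Press, 1965.

\bibitem{PW} E.~K. Pedersen and C.~A. Weibel, \emph{$K$-theory homology of
spaces}, Lecture Notes in Math. 1370, Springer, 1989, 346--361.

\bibitem{Tr} F.~Tr\`eves, \emph{Topological vector spaces, distributions and
kernels}, Academic Press, 1967.

\end{thebibliography}
\end{document}
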